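\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbf X}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\e}{\mathrm e}
\allowdisplaybreaks

\title{Stable Random Fields and Large Deviations of All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study point process large deviations of a stationary symmetric $\alpha$-stable random field for events that need any fixed number of big jumps. For every underlying group action, and in the whole large deviation range, we find the exact asymptotic probability and the conditional law of every pattern of boundedly many exceedances in absolute value. We also determine exactly when the limit of order $k$ consists of $k$ independent clusters. The case $k=1$ contains the point process theorems of Fasen and Roy and removes their cocycle condition. For dissipative actions the criterion is explicit in the kernel. For the long memory process built on a renewal set of index $\beta$, the first two orders hold in the whole range, and the higher ones hold exactly below a stretched exponential threshold with a transition at $\beta=1/2$.
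\end{abstract}

\section{Introduction}

This paper concerns rare events for stationary \emph{symmetric $\alpha$-stable} (S$\alpha$S) random fields, $0<\alpha<2$, and for their point processes. Such a field $\bX=\{X_t\}_{t\in\Z^d}$ has a shift invariant law, and all its finite linear combinations are S$\alpha$S; see \cite{ST}.

Point process large deviations for heavy-tailed sequences go back to Hult and Samorodnitsky \cite{HS}. Building on the weak limit theorems of \cite{RS,Roy}, Fasen and Roy \cite[Theorems 3.1 and 4.1]{FR} proved them for two classes of stable fields. In the first class the underlying action is dissipative. In the second it is conservative, but becomes dissipative when its kernel is divided out, and the cocycle is trivial on that kernel. The second class is empty for $d=1$. Both theorems are of first order: the limit is carried by the clusters produced by one big jump, and an event that needs two clusters receives the limit zero.

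Higher orders are known, under the name of hidden regular variation, for independent sequences and L\'evy processes \cite{LRR,RBZ}, independently marked point processes \cite{DTW} and functionals of Poisson cluster processes \cite{BW}. Closest to our setting are the work of Resnick and Roy \cite{RR} on moving averages of finite order in the product topology, and that of Forsstr\"om and Steif \cite{FS}, who describe the hidden tails of a fixed S$\alpha$S vector by convolution powers of its L\'evy measure. In neither does the observation window grow with the threshold. For a recent one-jump principle under long memory, see \cite{WS}.

Here we treat every stationary S$\alpha$S field and every fixed order. Theorem~\ref{thm:exact} describes the field on an arbitrary homogeneous Lipschitz event, up to an error smaller than any prescribed power of the first order probability. For unions of events that each prescribe at most $k$ exceedances in absolute value, only a vanishing relative error remains, however rare the event is. Theorem~\ref{thm:limit} gives a necessary and sufficient condition for the limit of order $k$ to be the $k$-th convolution power of the first order limit, divided by $k!$. In contrast with the first order, this can fail at high thresholds. For dissipative actions the obstruction is a very large jump that imitates several clusters. For the renewal model the obstruction is an overlap of two clusters. We find the exact range in both cases.

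Section~\ref{sec:prelim} collects the background. The two general theorems are proved in Section~\ref{sec:general}. They are applied to dissipative actions in Section~\ref{sec:diss} and to conservative actions in Section~\ref{sec:cons}.

We write $B_n=[-n,n]^d\cap\Z^d$ and use the maximum norm $\|\cdot\|$ on all finite-dimensional spaces. An integer $q\ge0$ is fixed throughout. For $x\in\R^{\Z^d}$ we put $\widetilde x_t=(x_{t-w})_{w\in B_q}$ and $\|x\|_n=\max_{t\in B_{n+q}}|x_t|$. The image of $\rho^{\otimes j}$ under addition is $\rho^{*j}$. Positive constants $c,C$ may change from line to line and never depend on $n$. Limits are taken as $n\to\infty$ unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

We recall the Poisson structure of stable fields, and then the notion of convergence that we use.

\subsection{Stable random fields and their jumps}

By \cite{Ros95,Ros00}, $\bX$ has the law of $\{\int_S f_t\,dM\}_{t\in\Z^d}$, where $M$ is an S$\alpha$S random measure with a $\sigma$-finite control measure $\mu$, and
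\begin{equation}\label{eq:ros}
f_t=c_t\Big(\frac{d\mu\circ\phi_t}{d\mu}\Big)^{1/\alpha}f\circ\phi_t .
\end{equation}
Here $f\in L^\alpha(\mu)$, which we assume nonzero, $\{\phi_t\}$ is a nonsingular $\Z^d$-action, and the $\pm1$-valued cocycle satisfies $c_{t+u}=c_u\cdot c_t\circ\phi_u$. The action is \emph{dissipative} if $S$ is the disjoint union of the translates of one set. It is \emph{conservative} if no set of positive measure has disjoint translates.

Let $\nu_\alpha$ be the symmetric measure on $\R\setminus\{0\}$ with $\nu_\alpha(z,\infty)=z^{-\alpha}$. Let $L$ be the image of $\nu_\alpha\otimes\mu$ under $(z,s)\mapsto(zf_t(s))_t$. Dropping a constant factor as in \cite{FR}, we take $\bX$ to be the sum of the points of a Poisson process with mean measure $L$. We call these points \emph{jumps}. On a finite set of coordinates they are summed in decreasing order of norm. The measure $L$ is symmetric and shift invariant, and
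\begin{equation}\label{eq:hom}
L(aA)=a^{-\alpha}L(A),\qquad L(|x_t|>a)=2\|f\|_\alpha^\alpha a^{-\alpha},\qquad a>0 .
\end{equation}

We use two standard facts about a Poisson process $\Pi$ with mean measure $J$; see \cite[Chapters 4 and 18]{LP}. The \emph{Mecke formula} states that, for $g\ge0$,
\[
\E\sum_{x^1,\dots,x^j\in\Pi\text{ distinct}}g\big(x^1,\dots,x^j,\Pi\setminus\{x^1,\dots,x^j\}\big)=\int\E g(x^1,\dots,x^j,\Pi)\,dJ^{\otimes j}.
\]
The \emph{Poincar\'e inequality} states that $\operatorname{Var}g(\Pi)\le\E\int(g(\Pi\cup\{x\})-g(\Pi))^2J(dx)$ when $g(\Pi)$ is square integrable. We also need a form of the argument of Hoffmann-J\o rgensen \cite{HJ}.

\begin{lemma}\label{lem:HJ}
Let $Y(\cdot)$ be a L\'evy process in a Euclidean space. Let $g\ge0$ be continuous and subadditive, with $g(0)=0$ and $g\le\eta$ at every jump of $Y$. Then, for $m\ge1$,
\[
\PP\big(g(Y(1))>2m\eta\big)\le\PP\Big(\sup_{s\le1}g(Y(s))>\eta\Big)^m .
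\]
\end{lemma}

\begin{proof}
Put $s_0=0$ and $s_{i+1}=\inf\{s>s_i:g(Y(s)-Y(s_i))>\eta\}$. Then $g(Y(s)-Y(s_i))\le2\eta$ on $[s_i,s_{i+1}]$. The event on the left therefore forces $s_m<1$, and the strong Markov property gives the bound.
\end{proof}

\subsection{Convergence away from a closed set}

As in \cite{FR}, $\mathbb M^q$ is the space of Radon measures on
$[-1,1]^d\times([-\infty,\infty]^{B_q}\setminus\{0\})$
with the vague topology. Its null measure is $\varnothing$. Write $E_\delta(I)=I\times\{\|\cdot\|>\delta\}$ and $E_\delta=E_\delta([-1,1]^d)$.

Metrize the underlying space by the maximum norm, after replacing each value coordinate $z$ with $|z|>1$ by $\operatorname{sgn}(z)(2-1/|z|)$. Let $A^\delta$ be the open $\delta$-neighbourhood of $A$. Define $\dd(\xi,\zeta)$ as the minimum of $1$ and the infimum of those $\delta>0$ for which
\[
\xi(A)\le\zeta(A^\delta)+\delta\quad\text{and}\quad\zeta(A)\le\xi(A^\delta)+\delta\qquad\text{for all Borel }A\subset E_\delta .
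\]
This variant of the Prokhorov metric induces the vague topology. Indeed, $\dd$-convergence gives the portmanteau inequalities on relatively compact sets. Conversely, vague convergence gives Prokhorov convergence of the restrictions to $E_\delta$ for all but countably many $\delta$. The metric is complete, since a Cauchy sequence has bounded mass on each $E_\delta$. From the definition,
\begin{equation}\label{eq:subadd}
\dd(\xi+\xi',\zeta+\zeta')\le\dd(\xi,\zeta)+\dd(\xi',\zeta').
\end{equation}

Let $\mathbb C\subset\mathbb M^q$ be closed, and let $\rho_n,\rho$ be measures that are finite on sets at positive distance from $\mathbb C$. We say that $\rho_n\to\rho$ \emph{off $\mathbb C$} if $\rho_n(\Psi)\to\rho(\Psi)$ for every bounded continuous $\Psi\ge0$ whose support is at positive distance from $\mathbb C$. By \cite[Theorem 2.1]{LRR}, uniformly continuous $\Psi$ suffice. By the same theorem, the convergence is equivalent to weak convergence of the restrictions to $\{\dd(\cdot,\mathbb C)>\eta\}$ for all but countably many $\eta$. Convergence off $\{\varnothing\}$ is the Hult--Lindskog--Samorodnitsky convergence of \cite{FR}.

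Given numbers $a_n>0$, put $r_n=n^d/a_n$ and
\begin{equation}\label{eq:Lambda}
\Lambda_n(x)=\frac1{r_n}\sum_{t\in B_n,\ \widetilde x_t\ne0}\delta_{(t/n,\,\widetilde x_t)},\qquad\Lambda_n^q=\Lambda_n(\gamma_n^{-1}\bX).
\end{equation}
The two processes of \cite{FR} correspond to $a_n=n^d$ and $a_n=n^p$, where $p$ is the effective dimension. Let
\[
g_n(x)=\dd(\Lambda_n(x),\varnothing)=1\wedge\inf\big\{\delta>0:\#\{t\in B_n:\|\widetilde x_t\|>\delta\}\le\delta r_n\big\}.
\]
This function is even, subadditive and continuous. Matching the atoms that belong to the same site gives
\begin{equation}\label{eq:lip}
\dd(\Lambda_n(x),\Lambda_n(x'))\le g_n(x-x')\le\|x-x'\|_n .
\end{equation}
By Markov's inequality and \eqref{eq:hom}, with $C$ depending only on $d$ and $q$,
\begin{equation}\label{eq:markov}
L(g_n>\delta)\le C\|f\|_\alpha^\alpha\,a_n\delta^{-1-\alpha}.
\end{equation}

\section{The general case}\label{sec:general}

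In this section nothing is assumed about the action or the cocycle. We first consider thresholds with
\begin{equation}\label{eq:range}
\gamma_n^{-1}\|\bX\|_n\to0\quad\text{in probability}.
\end{equation}
This says exactly that the unnormalized point process $r_n\Lambda_n^q$ tends to $\varnothing$ in probability, so it is the whole large deviation range. Let $L_n$ be the restriction of $L$ to $\{\|x\|_n>1\}$. For a fixed $k\ge1$, put
\[
\lambda_n=\gamma_n^{-\alpha}L(\|x\|_n>1)=2\gamma_n^{-\alpha}\int_S\max_{t\in B_{n+q}}|f_t|^\alpha d\mu,\qquad
Q_n=\sum_{j=1}^k\frac{\gamma_n^{-j\alpha}}{j!}L_n^{*j}.
\]

\begin{theorem}\label{thm:exact}
Let $\bX$ be any stationary S$\alpha$S random field, and assume \eqref{eq:range}. Then $\lambda_n\to0$. Let $\Phi_n$ and $G_n$ be $1$-Lipschitz functions on $\R^{B_{n+q}}$, with $0\le G_n\le1$ and $\Phi_n(ax)=a\Phi_n(x)$ for $a\ge0$.

\smallskip\noindent
(a) We have
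\begin{equation}\label{eq:exact}
\E\big[G_n(\gamma_n^{-1}\bX);\,\Phi_n(\bX)>\gamma_n\big]=\int_{\{\Phi_n>1\}}G_n\,dQ_n+o\big(Q_n(\Phi_n>1)\big)+O(\lambda_n^{k+1}).
\end{equation}

\noindent
(b) Let $\mathcal H_n$ be any nonempty family of nonempty subsets of $B_{n+q}$, each with at most $k$ elements. If
\[
\Phi_n(x)=\max_{A\in\mathcal H_n}\min_{t\in A}|x_t|,
\]
then \eqref{eq:exact} holds without its last term. In particular,
\[
\PP\big(\text{for some }A\in\mathcal H_n,\ |X_t|>\gamma_n\text{ for all }t\in A\big)\sim\sum_{j=1}^k\frac{\gamma_n^{-j\alpha}}{j!}L_n^{*j}(\Phi_n>1).
\]
\end{theorem}

Since $G_n$ is arbitrary, the theorem also gives conditional laws whenever the last term of \eqref{eq:exact} is absent or negligible. The law of $\gamma_n^{-1}\bX$ on the entire box, given the event, is then asymptotic to $Q_n(\cdot\mid\Phi_n>1)$ in the bounded Lipschitz metric. By \eqref{eq:lip}, this passes to $\Lambda_n^q$ for every choice of $a_n$.

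The second theorem determines when the limit consists of independent clusters. Put
\[
\eps_n=a_n\gamma_n^{-\alpha},\qquad\kappa_n=a_n^{-1}L\circ\Lambda_n^{-1},\qquad\rho_{n,\eta}=a_n^{-1}L(\,\cdot\cap\{g_n>\eta\}).
\]
The last two measures do not depend on $\gamma_n$. By \eqref{eq:markov}, the mass of $\rho_{n,\eta}$ is bounded in $n$.

\begin{theorem}\label{thm:limit}
Let $\bX$ be any stationary S$\alpha$S random field, and let $\eps_n\to0$.

\smallskip\noindent
(a) We have $\eps_n^{-1}\PP(\Lambda_n^q\in\cdot)\to\kappa$ off $\{\varnothing\}$ if and only if $\kappa_n\to\kappa$ off $\{\varnothing\}$.

\smallskip\noindent
(b) Suppose that this convergence holds and that $a_n\to\infty$. Let $k\ge2$. Let $\mathbb C$ be a closed set containing $\varnothing$ and all sums of at most $k-1$ elements of the support of $\kappa$. Then
\begin{equation}\label{eq:orderk}
\eps_n^{-k}\,\PP(\Lambda_n^q\in\cdot)\to\frac{\kappa^{*k}}{k!}\quad\text{off }\mathbb C
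\end{equation}
if and only if
\begin{equation}\label{eq:crit}
\rho_{n,\eta}^{*j}\big(x:\dd(\Lambda_n(x),\mathbb C)>\delta\big)=o(\eps_n^{k-j})\qquad\text{for all }1\le j<k\text{ and }\delta,\eta>0 .
\end{equation}
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:exact} does not use stationarity. It applies to any sequence of S$\alpha$S vectors, of any dimensions, whose norms tend to zero in probability. The coordinates may therefore be weighted values of the field, or its sums over arbitrary finite sets.
\end{remark}

\begin{remark}
In part (a) of Theorem~\ref{thm:exact} one cannot take $k=\infty$ and delete the remainder. Let $d=1$, $q=0$ and $\alpha>1$, and let the $X_t$ be independent with L\'evy measure $\nu_\alpha$. Take $\Phi_n(x)=\frac12\min_{1\le t\le n}(|x_t|+|x_{-t}|)$ and $n^{1/\alpha}\ll\gamma_n\ll n$. The classical expansion $\PP(|X_1|>z)=2z^{-\alpha}+O(z^{-2\alpha})$ gives, for large $n$,
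\begin{align*}
\PP(|X_1|+|X_{-1}|>2\gamma_n)&\ge4\,\E\big[(2\gamma_n-|X_1|)^{-\alpha};|X_1|\le\gamma_n\big]-O(\gamma_n^{-2\alpha})\\
&\ge4(2\gamma_n)^{-\alpha}(1+c/\gamma_n).
\end{align*}
The full series is $\e^{\lambda_n}$ times a compound Poisson probability, and is at most $\e^{\lambda_n}\big(4(2\gamma_n)^{-\alpha}+O(\gamma_n^{-2\alpha})\big)^n$. So the ratio of $\PP(\Phi_n(\bX)>\gamma_n)$ to the series tends to infinity.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:exact}}

We first bound the sum of the small jumps, and then remove the jumps of intermediate size by scaling. This is enough for (a). In (b) the event may be rarer than every power of $\lambda_n$, so the small jumps must be compared with the event itself. This is done in Lemma~\ref{lem:colour}, which is the main step.

We suppress the index $n$. Let $Z$ be the restriction of $\gamma_n^{-1}\bX$ to $B_{n+q}$. Its jumps have mean measure $J=\gamma_n^{-\alpha}L$. Let $\widehat Z_t$ be the largest value of $|x_t|$ over these jumps. Let $J_a$ be the restriction of $J$ to $\{\|x\|>a\}$, which has mass $a^{-\alpha}\lambda$. For $a,b>0$ put
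\[
\pi_j(a,b)=J_a^{*j}(\Phi>b)/j!,\qquad\pi=\sum_{j=1}^k\pi_j(1,1)=Q(\Phi>1).
\]
Then $\pi_0(a,b)=0$, and homogeneity gives
\begin{equation}\label{eq:scale}
\pi_j(a,a)=a^{-j\alpha}\pi_j(1,1).
\end{equation}
The first lemma uses truncation and concentration in the manner of Houdr\'e and Marchal \cite{HM}.

\begin{lemma}\label{lem:one}
We have $\lambda\to0$. Fix $a>0$. For $A\subset B_{n+q}$ let $\|x\|_A=\max_{t\in A}|x_t|$ and $\lambda_A=J(\|x\|_A>a)$. Let $Y_A$ be the sum of the jumps with $\|x\|_A\le a$. Then, for large $n$ and uniformly in $A$,
\[
\PP(\|Y_A\|_A>a)\le C\lambda_A,\qquad\PP(\|Z\|_A>a)\le C\,\PP(\|\widehat Z\|_A>a).
\]
\end{lemma}

\begin{proof}
Reversing the sign of the largest jump preserves the law. If that jump has norm above $1$, then so does one of the two resulting sums. Hence $1-\e^{-\lambda}\le2\PP(\|Z\|>1)\to0$. In particular $\lambda_A\le a^{-\alpha}\lambda\to0$.

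By the Poincar\'e inequality and homogeneity,
\[
\operatorname{Var}\|Y_A\|_A\le\int_{\{\|x\|_A\le a\}}\|x\|_A^2\,dJ=\frac{\alpha a^2}{2-\alpha}\lambda_A .
\]
Also $\PP(\|Y_A\|_A>a/4)\le\PP(\|Z\|>a/4)+\lambda_A\to0$. Together these bounds give $\E\|Y_A\|_A\le a/2$ for large $n$, uniformly in $A$. Chebyshev's inequality now gives the first claim. The second follows from $\PP(\|Z\|_A>a)\le\lambda_A+\PP(\|Y_A\|_A>a)$ and $\PP(\|\widehat Z\|_A>a)=1-\e^{-\lambda_A}$.
\end{proof}

\begin{lemma}\label{lem:drop}
Fix $\eta>0$, $0<b<a$ and $1\le j\le k$. Then
\[
J_\eta^{\otimes j}\Big(\Phi(x^1+\dots+x^j)>a,\ \min_i\|x^i\|\le b\Big)=o(\pi).
\]
\end{lemma}

\begin{proof}
Deleting a summand of norm at most $b$ lowers $\Phi$ by at most $b$. So the measure is at most $j!\,\eta^{-\alpha}\lambda\,\pi_{j-1}(\eta,a-b)$. Taking $b=a/2$ in this bound gives
\[
\pi_j(\eta,a)\le\pi_j(a/2,a/2)+\eta^{-\alpha}\lambda\,\pi_{j-1}(\eta,a/2).
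\]
By induction and \eqref{eq:scale}, $\pi_j(\eta,a)=O(\pi)$ for all fixed $\eta,a>0$ and $j\le k$. The first bound is therefore $O(\lambda\pi)$.
\end{proof}

In the next two lemmas $\Phi$ is as in part (b). Call $(x^1,\dots,x^j)$ an \emph{$\eta$-cover} if $j\le k$, every $x^i$ has norm above $\eta$, and some $A\in\mathcal H$ satisfies $\max_i|x^i_t|>\eta$ for all $t\in A$. If $\Phi(\widehat Z)>\eta$, then some of the jumps form an $\eta$-cover.

\begin{lemma}\label{lem:cover}
For fixed $\eta>0$ and $j\le k$, the $\eta$-covers of length $j$ have $J^{\otimes j}$-measure $O(\pi)$. Consequently $\PP(\Phi(\widehat Z)>\eta)=O(\pi)$.
\end{lemma}

\begin{proof}
By scaling we may take $\eta=1$. Fix a $1$-cover and a corresponding set $A$. Choose $b_1,\dots,b_j$ independently and uniformly from $\{2,4,\dots,2k+2\}$. For $t\in A$ pick $i$ with $|x^i_t|>1$. Given the other multipliers, at most one value of $b_i$ puts $b_1x^1_t+\dots+b_jx^j_t$ in $[-1,1]$. Since $|A|<k+1$, some choice of multipliers gives $\Phi(\sum_ib_ix^i)>1$.

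For $b\ge1$, the image of $J_1$ under $x\mapsto bx$ is $b^\alpha J_b\le b^\alpha J_1$. Summing over the finitely many choices bounds the measure of the $1$-covers by $C\pi_j(1,1)$. The last claim follows from the Mecke formula.
\end{proof}

\begin{lemma}\label{lem:colour}
For every sufficiently small fixed $\eta>0$,
\[
\PP\big(\Phi(Z)>1,\ \Phi(\widehat Z)\le\eta\big)=o(\pi).
\]
\end{lemma}

\begin{proof}
We use random partitioning, a familiar device in decoupling. Give the jumps independent uniform colours in $\{0,\dots,k+1\}$. Define $Z^{(i)}$ and $\widehat Z^{(i)}$ from the jumps of colour $i$. The colour classes are independent, and each is distributed as the jumps of $(k+2)^{-1/\alpha}Z$.

Condition on the uncoloured jumps, and let $t$ be a site with $|Z_t|>1$ and $\widehat Z_t\le\eta$. Then $Z^{(i)}_t$ is a sum of independent terms bounded by $\eta$. Its mean is $Z_t/(k+2)$, and its variance $\sigma^2$ is finite. For $\eta\le1/(2k+4)$ we claim that
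\begin{equation}\label{eq:anti}
\PP\big(|Z^{(i)}_t|\le\eta\mid\text{jumps}\big)\le C_k\eta^{2/3},
\end{equation}
with $C_k$ depending only on $k$. If $\sigma\le\eta^{1/3}$, this is Chebyshev's inequality. Otherwise the Berry--Esseen inequality bounds the probability by an absolute constant times $\eta/\sigma$, which proves the claim.

Now suppose that the uncoloured jumps satisfy the event in the lemma. List as $t_1,\dots,t_k$, with repetitions allowed, a member of $\mathcal H$ on which $|Z|>1$. Call $t_i$ \emph{uncovered} if $\widehat Z_{t_i}\le\eta$. At least one site is uncovered. For each of the other sites select a jump with $|x_{t_i}|>\eta$. Consider the event that
\begin{itemize}
\item all selected jumps have colour $0$;
\item $|Z^{(i)}_{t_i}|>\eta$ whenever $t_i$ is uncovered;
\item $\|Z^{(k+1)}\|>\eta$.
\end{itemize}
By \eqref{eq:anti}, its conditional probability is at least $(k+2)^{-k}-(k+1)C_k\eta^{2/3}$. This exceeds $\frac12(k+2)^{-k}$ for small $\eta$. By the independence of the colour classes, the probability in the lemma is at most
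\begin{equation}\label{eq:dec}
2(k+2)^k\,\PP(\|Z^{(k+1)}\|>\eta)\,\PP(D).
\end{equation}
Here $D$ is the event that some listing $t_1,\dots,t_k$ of a member of $\mathcal H$ satisfies $\widehat Z^{(0)}_{t_i}\vee|Z^{(i)}_{t_i}|>\eta$ for all $1\le i\le k$.

Given all colour classes except class $1$, the event $D$ is either certain or of the form $\{\|Z^{(1)}\|_A>\eta\}$ for some set $A$, possibly empty. By Lemma~\ref{lem:one} we may replace $|Z^{(1)}|$ by $\widehat Z^{(1)}$ at the cost of a constant factor. Repeat this for the colours $2,\dots,k$. The resulting event implies $\Phi(\widehat Z)>\eta$, so $\PP(D)=O(\pi)$ by Lemma~\ref{lem:cover}. The middle factor in \eqref{eq:dec} tends to zero by \eqref{eq:range}.
\end{proof}

We can now finish the proof. Fix $\delta\in(0,1/4)$, and fix $\eta\le\delta/(2k+2)$ small enough for Lemma~\ref{lem:colour}. Let $Y$ be the sum of the jumps of norm at most $\eta$. Let $\Omega$ be the event that $\|Y\|\le\delta$ and that there are at most $k$ other jumps.

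Regard $Y$ as the value at time $1$ of a symmetric L\'evy process. Lemma~\ref{lem:HJ}, L\'evy's maximal inequality and Lemma~\ref{lem:one} give
\[
\PP(\|Y\|>\delta)\le\big(2\PP(\|Y\|>\eta)\big)^{k+1}=O(\lambda^{k+1}).
\]
Hence $\PP(\Omega^c)=O(\lambda^{k+1})$.

In case (b) we have instead $\PP(\{\Phi(Z)>1\}\cap\Omega^c)=o(\pi)$. To see this, we may assume by Lemma~\ref{lem:colour} that some jumps form an $\eta$-cover. On $\Omega^c$, the configuration left after deleting this cover has a jump of norm above $\eta$, or has $\|Y\|>\delta$. By the Mecke formula and Lemma~\ref{lem:cover}, this has probability $O(\pi)\big(\eta^{-\alpha}\lambda+\PP(\|Y\|>\delta)\big)=o(\pi)$.

The rest of the proof is common to both cases. Put $b=1-2\delta$. By the Lipschitz properties, and then by Lemma~\ref{lem:drop},
\begin{align*}
\E[G(Z);\Phi(Z)>1,\Omega]&\le\sum_{j=1}^k\frac1{j!}\int_{\{\Phi>1-\delta\}}(G+\delta)\,dJ_\eta^{*j}\\
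&\le\sum_{j=1}^k\frac1{j!}\int_{\{\Phi>b\}}(G+\delta)\,dJ_b^{*j}+o(\pi).
\end{align*}
The measure in the last line dominates the restriction of $Q$ to $\{\Phi>1\}$. By \eqref{eq:scale}, its mass is at most $b^{-k\alpha}\pi$. The last line is therefore at most
\[
\int_{\{\Phi>1\}}G\,dQ+\big((1+\delta)b^{-k\alpha}-1\big)\pi+o(\pi).
\]

For the lower bound, split the jumps at norm $1$. The sum of the smaller ones equals $Z$ with probability tending to one, so its norm tends to zero in probability. By independence,
\[
\E[G(Z);\Phi(Z)>1]\ge(1-o(1))\int_{\{\Phi>1+\delta\}}(G-\delta)^+\,dQ .
\]
Moreover, $Q(\Phi>1+\delta)\ge\sum_j\pi_j(1+\delta,1+\delta)\ge(1+\delta)^{-k\alpha}\pi$.

We now let $\delta\downarrow0$. This proves (b). For (a) we must check that the constant in $O(\lambda^{k+1})$, which depends on $\delta$, causes no difficulty. Apply the two bounds with $k+1$ in place of $k$. The extra term of $Q$ has mass at most $\lambda^{k+1}$, and the remainder is $O(\lambda^{k+2})$ for each $\delta$. Thus, for every $\delta'>0$, the error in \eqref{eq:exact} is eventually at most $\delta'\pi+2\lambda^{k+1}$. This proves (a).\qed

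\subsection{Proof of Theorem~\ref{thm:limit}}

We decompose according to the number of jumps that are large for $g_n$. The term with exactly $k$ such jumps always converges to the proposed limit. The terms with fewer jumps give the criterion.

We treat (a) at the same time, with $k=1$ and $\mathbb C=\{\varnothing\}$. Let $\Psi\ge0$ be bounded and uniformly continuous, and let it vanish on $\{\dd(\cdot,\mathbb C)\le2\delta\}$. Fix $\eta\le\delta/(2k+2)$. Let $Y$ be the sum of the jumps of $\gamma_n^{-1}\bX$ with $g_n\le\eta$, viewed again as the value at time $1$ of a symmetric L\'evy process. Truncation and Kolmogorov's inequality give
\[
\PP\Big(\sup_{s\le1}|Y_t(s)|>a\Big)\le\gamma_n^{-\alpha}\int\big(1\wedge a^{-2}x_t^2\big)\,dL=C(a\gamma_n)^{-\alpha}.
\]
Markov's inequality for the number of such sites, followed by Lemma~\ref{lem:HJ}, yields
\begin{equation}\label{eq:small}
\PP\Big(\sup_{s\le1}g_n(Y(s))>a\Big)\le C\eps_na^{-1-\alpha},\qquad\PP(g_n(Y)>\delta)=O(\eps_n^{k+1}).
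\end{equation}

The remaining jumps are independent of $Y$. Their mean measure is $\eps_n\rho_{n,\eta}$, which has mass $O(\eps_n)$. Hence
\[
\E\Psi(\Lambda_n^q)=(1+o(1))\sum_{j=1}^k\frac{\eps_n^j}{j!}\Theta_j+O(\eps_n^{k+1}),\qquad\Theta_j=\int\E\Psi(\Lambda_n(x+Y))\,\rho_{n,\eta}^{*j}(dx).
\]
The term $j=0$ has been absorbed in the remainder by \eqref{eq:small}. Since $g_n(Y)\to0$ in probability, \eqref{eq:lip} gives
\begin{equation}\label{eq:Thetak}
\Theta_k=\int\Psi\circ\Lambda_n\,d\rho_{n,\eta}^{*k}+o(1).
\end{equation}
For $k=1$ the integral is $\kappa_n(\Psi)$, which proves (a).

For (b), take $\eta$ with $\kappa(\dd(\cdot,\varnothing)=\eta)=0$. Say that $x$ and $x'$ \emph{$a$-overlap} if more than $ar_n$ sites $t\in B_n$ have both $\|\widetilde x_t\|>a$ and $\|\widetilde x'_t\|>a$. If $j\le k$ and no two of $x^1,\dots,x^j$ $a$-overlap, then
\begin{equation}\label{eq:overlap}
\dd\Big(\Lambda_n\Big(\sum_ix^i\Big),\sum_i\Lambda_n(x^i)\Big)\le k^3a .
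\end{equation}
Indeed, the sites at which two summands exceed $a$ carry mass at most $k\binom k2a$ in either measure. At every other site the sum is within $(k-1)a$ of its largest summand, and the other summands have norm at most $a$.

By Markov's inequality, the $a$-overlapping pairs have $\rho_{n,\eta}^{\otimes2}$-measure at most
\[
\frac{Cn^da^{-2\alpha}}{a_n^2\,ar_n}=\frac{Ca^{-1-2\alpha}}{a_n}\to0 .
\]
Combine this with \eqref{eq:Thetak}, \eqref{eq:overlap} and the weak convergence of the restrictions of $\kappa_n$. We obtain
\[
\Theta_k\to\int\Psi(\xi_1+\dots+\xi_k)\prod_i\mathbf 1\{\dd(\xi_i,\varnothing)>\eta\}\,d\kappa^{\otimes k}=\kappa^{*k}(\Psi)<\infty .
\]
The indicators can be dropped because, by \eqref{eq:subadd}, the sum is within $\eta$ of $\mathbb C$ whenever one of them vanishes.

All the terms are nonnegative. So $\eps_n^{-k}\E\Psi(\Lambda_n^q)\to\kappa^{*k}(\Psi)/k!$ if and only if $\Theta_j=o(\eps_n^{k-j})$ for $1\le j<k$. By \eqref{eq:lip} and \eqref{eq:small},
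\[
\Theta_j\le\|\Psi\|_\infty\,\rho_{n,\eta}^{*j}\big(\dd(\Lambda_n,\mathbb C)>\delta\big)+O(\eps_n^{k+1}).
\]
This proves that \eqref{eq:crit} is sufficient. Conversely, choose $\Psi$ equal to $1$ on $\{\dd(\cdot,\mathbb C)\ge3\delta\}$. Then $\Theta_j\ge\frac12\rho_{n,\eta}^{*j}(\dd(\Lambda_n,\mathbb C)>4\delta)$ for large $n$. So \eqref{eq:orderk} implies \eqref{eq:crit} for arbitrarily small $\eta$, and then for all $\eta$ by monotonicity.\qed

\section{The dissipative case}\label{sec:diss}

A field generated by a dissipative action is a mixed moving average \cite{Ros00,RoyS}. We may thus take $f_t(v,u)=f(v,u-t)$ on $W\times\Z^d$, with $\mu$ the product of a measure $\nu$ and counting measure. Let $a_n=n^d$, so that $\eps_n=n^d\gamma_n^{-\alpha}$ and $\Lambda_n^q$ is the point process $N_n^q$ of \cite{FR}. Let $m_*^q$ be the image of $\Leb|_{[-1,1]^d}\otimes\nu_\alpha\otimes\nu$ under
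\[
(t,z,v)\mapsto\sum_{u\in\Z^d}\delta_{(t,\;z(f(v,u+w))_{w\in B_q})}.
\]
This is the limit in \cite[Theorem 3.1]{FR}, written with the orientation of $w$ that matches \eqref{eq:Lambda}. Here and below, atoms with value zero are omitted.

Let $\mathbb D_j$ be the closed set of measures whose first marginal is carried by at most $j$ points. Put $\bar f(v,u)=\max_{w\in B_q}|f(v,u+w)|$ and
\[
R_m(n,\delta)=\frac1{n^d}\int_W\sum_{u\in\Z^d}\ \max_{t_1,\dots,t_m}\ \min_{i\le m}\bar f(v,u-t_i)^\alpha\,\nu(dv).
\]
The maximum is over sites of $B_n$ at mutual distances greater than $\delta n$, and is zero if there are none.

\begin{theorem}\label{thm:diss}
Let $\bX$ be generated by a dissipative action, let $n^{d/\alpha}/\gamma_n\to0$, and let $k\ge1$. Then
\begin{equation}\label{eq:dissk}
\Big(\frac{\gamma_n^\alpha}{n^d}\Big)^k\PP(N_n^q\in\cdot)\to\frac{(m_*^q)^{*k}}{k!}\quad\text{off }\mathbb D_{k-1}
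\end{equation}
if and only if $R_m(n,\delta)=o(\eps_n^{m-1})$ for all $2\le m\le k$ and $\delta>0$.
\end{theorem}

For $k=1$ the condition is empty, and we recover \cite[Theorem 3.1]{FR}. Before the proof we draw some consequences. Let $\chi(t)=\int|f_0|^\alpha\wedge|f_t|^\alpha\,d\mu$.

\begin{corollary}
There is a sequence $\bar\gamma_n\gg n^{d/\alpha}$ such that \eqref{eq:dissk} holds for all $k$ whenever $n^{d/\alpha}\ll\gamma_n\le\bar\gamma_n$. Moreover, for each $k\ge2$:

\smallskip\noindent
(a) \eqref{eq:dissk} holds for all polynomially bounded $\gamma_n\gg n^{d/\alpha}$ if and only if $\chi$ decays faster than every power.

\noindent
(b) \eqref{eq:dissk} holds for all $\gamma_n\gg n^{d/\alpha}$ if and only if $\chi$ has finite support.
\end{corollary}

\begin{proof}
We have $R_m\le R_2$. Also $R_2(n,\delta)\to0$, by Lemma~\ref{lem:first} and \eqref{eq:R} below, because $m_*^q$ is carried by $\mathbb D_1$. A diagonal argument gives $\bar\eps_n\to0$ with $R_2(n,1/i)=o(\bar\eps_n^{\,i})$ for every $i$. This proves the first claim. Next,
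\[
R_2(n,\delta)\le C\sum_{\|t\|>\delta n-2q}\chi(t),\qquad R_2(n,1/2)\ge n^{-d}\max_{\|t\|=n}\chi(t).
\]
These bounds give (a). They also give (b), since a sequence that is $o(\eps_n)$ for every positive null sequence $\eps_n$ vanishes eventually.
\end{proof}

\begin{example}
Let $W$ be a single point, and let $f(u)\sim\|u\|^{-\beta}$ as $\|u\|\to\infty$, where $\alpha\beta>d$. Of two sites in $B_n$ more than $\delta n$ apart, one is at distance at least $c(n+\|u\|)$ from $u$. Hence $R_m(n,\delta)=O(n^{-\alpha\beta})$. For small $\delta$, the terms with $2n\le\|u\|\le3n$ give a lower bound of the same order. So, for $k\ge2$, \eqref{eq:dissk} holds exactly when
\[
n^{d/\alpha}\ll\gamma_n\ll n^{d/\alpha+\beta/(k-1)} .
\]

Theorem~\ref{thm:exact} shows what happens at and beyond this threshold. Let $I_1,\dots,I_k\subset[-1,1]^d$ be disjoint closed cubes. For \emph{every} $\gamma_n\gg n^{d/\alpha}$,
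\begin{align*}
&\PP\Big(\max_{t\in nI_i}|X_t|>\gamma_n\text{ for all }i\le k\Big)\\
&\qquad\sim\eps_n^k\prod_{i=1}^k\big(2\|f\|_\infty^\alpha\Leb(I_i)\big)+2\eps_nn^{-\alpha\beta}\int_{\R^d}\Big(\max_i\operatorname{dist}(s,I_i)\Big)^{-\alpha\beta}ds .
\end{align*}
To prove this, note that \eqref{eq:range} holds by a union bound, and apply Theorem~\ref{thm:exact}(b) with $q=0$. The term $j=1$ is $2\gamma_n^{-\alpha}\sum_u\min_i\max_{t\in nI_i}|f(u-t)|^\alpha$. By dominated convergence it gives the second summand.

For $j\ge2$, fix $\eta<1/k$. The tuples in which some jump exceeds $\eta$ in modulus on two cubes contribute $O(\eps_n^2n^{-\alpha\beta})$, which is negligible. Among the other tuples, the event requires $j=k$ and one jump for each cube. It is then necessary that each jump exceed $1-k\eta$ on its cube, and sufficient that it exceed $1+k\eta$. By Lemma~\ref{lem:first},
\[
L\Big(\max_{t\in nI_i}|x_t|>a\Big)\sim2a^{-\alpha}\|f\|_\infty^\alpha\Leb(I_i)\,n^d .
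\]
Letting $\eta\downarrow0$ gives the first summand.
\end{example}

\subsection{Proof of Theorem~\ref{thm:diss}}

We identify the first order limit, and then reduce \eqref{eq:crit} to a condition on one jump. Both steps are carried out for periodic fields, which will be needed in Section~\ref{sec:cons}.

Let $K\subset\Z^d$ be a subgroup of rank $d-p$, where $1\le p\le d$. Write $H=\Z^d/K$ as $\Z^p\times H'$ with $H'$ finite. Let $\tau:\R^d\to\R^p$ be the linear extension of the projection $\Z^d\to\Z^p$. The \emph{fibre} over $y\in\R^p$ is $\{t\in[-1,1]^d:\tau t=y\}$.

Let the columns of $V$ be a basis of $K$. Take the image of Lebesgue measure on $\R^{d-p}$ under $s\mapsto t+Vs$, where $\tau t=y$, and let $\sigma_y$ be its restriction to the fibre. On $\R^0$, Lebesgue measure is a unit mass. For the rest of this subsection we assume that
\begin{equation}\label{eq:periodic}
f_t(v,u)=h(v,u-t)\ \text{ on }W\times H,\qquad0\ne h\in L^\alpha(W\times H),\qquad a_n=n^p .
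\end{equation}
The set $\mathbb D_j$ now consists of the measures whose first marginal is carried by at most $j$ fibres. The dissipative case is $K=\{0\}$.

\begin{lemma}\label{lem:first}
We have $\kappa_n\to\kappa_h$ off $\{\varnothing\}$, where $\kappa_h$ is the image of $|H'|\,\Leb\otimes\nu_\alpha\otimes\nu$ under
\[
\xi_h(y,z,v)=\sigma_y\otimes\sum_{u\in H}\delta_{z(h(v,u+w))_{w\in B_q}} .
\]
\end{lemma}

\begin{proof}
This is the computation underlying \cite{Roy,FR}. Let $\mathsf m$ be the product of counting measure on $H'$ and $\Leb\otimes\nu_\alpha\otimes\nu$. Then $\kappa_n$ is the image of $\mathsf m$ under
\[
\xi_{n,h}(u',y,z,v)=\Lambda_n\big(zh(v,(\lfloor ny\rfloor,u')-\cdot\,)\big).
\]

First suppose that $h$ vanishes outside $W\times H_0$ for a finite set $H_0$. The sites $t$ with $(\lfloor ny\rfloor,u')-t=u$ in $H$ form a coset of $K$, and their contribution is a Riemann sum for $\sigma_y$. So $\xi_{n,h}\to\xi_h$ whenever $y$ is not on the boundary of $\tau([-1,1]^d)$. A test function vanishes at all these measures unless $y$ lies in a fixed bounded set and $|z|\max_u|h(v,u)|$ exceeds a fixed positive number. These conditions define a set of finite $\mathsf m$-measure, so dominated convergence applies.

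For general $h$, let $h_0$ be a truncation of this kind. By \eqref{eq:lip} and \eqref{eq:markov}, uniformly in $n$,
\[
\mathsf m\big(\dd(\xi_{n,h},\xi_{n,h_0})>\delta\big)\le C\delta^{-1-\alpha}\|h-h_0\|_\alpha^\alpha,\qquad
\mathsf m\big(\dd(\xi_{n,h},\varnothing)>\delta\big)\le C\delta^{-1-\alpha}\|h\|_\alpha^\alpha .
\]
The same application of Markov's inequality gives these bounds for $\xi_h$ and $\xi_{h_0}$. For a uniformly continuous test function, the truncation error thus tends to zero uniformly in $n$ as $H_0\uparrow H$.
\end{proof}

Let $\mathbb S_m(\delta)$ be the set of $\xi$ for which there are relatively open sets $I_1,\dots,I_m\subset[-1,1]^d$ such that $\xi(E_\delta(I_i))>\delta$ for all $i$, and the sets $\tau I_i$ are at mutual distances greater than $\delta$. This is an open subset of $\mathbb M^q$.

\begin{lemma}\label{lem:spread}
A set is at positive distance from $\mathbb D_{m-1}$ if and only if it is contained in $\mathbb S_m(\delta)$ for some $\delta>0$.
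\end{lemma}

\begin{proof}
A measure sufficiently close to $\mathbb S_m(\delta)$ charges $m$ sets with disjoint $\tau$-images, so it is not in $\mathbb D_{m-1}$.

Conversely, let $\dd(\xi,\mathbb D_{m-1})>\delta$. Hoffman's bound \cite{Hof} says that a point $t$ of the cube is within $C\|\tau t-y\|$ of the fibre over $y$, if this fibre is nonempty. Fix $\theta<\delta/(3C)$. Cover the cube by $N$ open cells whose $\tau$-images have diameter at most $\theta$. Call a cell $I$ heavy if $\xi(E_\delta(I))>\delta/N$, and take a maximal family of heavy cells whose images are at mutual distances greater than $\theta$.

If this family had fewer than $m$ members, then every point of a heavy cell would be at distance less than $\delta$ from one of at most $m-1$ fibres. Move the mass of $\xi|_{E_\delta}$ over the heavy cells to these fibres, and discard the rest. This would give $\dd(\xi,\mathbb D_{m-1})\le\delta$, a contradiction. Hence $\xi\in\mathbb S_m(\theta\wedge(\delta/N))$.
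\end{proof}

\begin{proposition}\label{prop:local}
Assume \eqref{eq:periodic} and $\eps_n\to0$. Then \eqref{eq:orderk} holds with $\kappa=\kappa_h$ and $\mathbb C=\mathbb D_{k-1}$ if and only if
\begin{equation}\label{eq:onejump}
\kappa_n(\mathbb S_m(\delta))=o(\eps_n^{m-1})\qquad\text{for all }2\le m\le k\text{ and }\delta>0 .
\end{equation}
\end{proposition}

\begin{proof}
For $k=1$ this is Theorem~\ref{thm:limit}(a) with Lemma~\ref{lem:first}. Let $k\ge2$. By Theorem~\ref{thm:limit}(b) and Lemma~\ref{lem:spread}, the convergence is equivalent to
\begin{equation}\label{eq:critS}
\rho_{n,\eta}^{*j}\big(\Lambda_n\in\mathbb S_k(\delta)\big)=o(\eps_n^{k-j})\qquad\text{for all }1\le j<k\text{ and }\delta,\eta>0 .
\end{equation}

Assume \eqref{eq:onejump}, and let $\Lambda_n(x^1+\dots+x^j)\in\mathbb S_k(\delta)$. For each of the $k$ corresponding sets $I$, some $\Lambda_n(x^i)$ gives $E_{\delta/k}(I)$ mass greater than $\delta/k$. So there are integers $m_i\ge0$ with sum $k$ such that $\Lambda_n(x^i)\in\mathbb S_{m_i}(\delta/k)$ whenever $m_i\ge1$. The condition on $x^i$ has $\rho_{n,\eta}$-measure $O(1)$ if $m_i\le1$, and $o(\eps_n^{m_i-1})$ if $m_i\ge2$. Some $m_i$ is at least $2$, and $\sum_i(m_i-1)^+\ge k-j$. This proves \eqref{eq:critS}.

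Now assume \eqref{eq:critS}, and fix $m$ and $\delta$. We complete a jump $x^0$ with $\Lambda_n(x^0)\in\mathbb S_m(\delta)$ by $k-m$ typical jumps. Choose $\theta\in(0,\delta\wedge1)$ and interior points $y_1,\dots,y_k$ of $\tau([-1,1]^d)$ at mutual distances at least $6\theta$. Put $O_i=\{t\in[-1,1]^d:\|\tau t-y_i\|<\theta\}$. For a sufficiently small $b\in(0,\theta)$, the following two statements hold.

First, every $\xi\in\mathbb S_m(\delta)$ satisfies $\xi(E_b(I_i))>b$ for some open sets $I_1,\dots,I_m$ whose $\tau$-images have diameter at most $\theta$ and mutual distances greater than $\theta$. This follows by intersecting the original sets with the cells of a fixed finite cover.

Second, each of the open sets
\[
\mathbb O_i=\Big\{\xi:\ \xi(E_b(O_i))>b,\quad\xi\big(O_i^c\times\{\|\cdot\|\ge b/(4k)\}\big)<b/(4k)\Big\}
\]
has $\kappa_h$-measure greater than $b$. Hence $\kappa_n(\mathbb O_i)>b$ for large $n$.

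Given $x^0$, each $\tau I_i$ comes within $2\theta$ of at most one of $y_1,\dots,y_k$. After relabelling, the images of $O_1,\dots,O_{k-m}$ are therefore at distance at least $\theta$ from all the $\tau I_i$. Take $x^i$ with $\Lambda_n(x^i)\in\mathbb O_i$ for $1\le i\le k-m$. At every site, one of $\|\widetilde x^0_t\pm\widetilde x^i_t\|$ is at least $\|\widetilde x^i_t\|$. So, for one choice of sign, $\Lambda_n(x^0\pm x^i)$ gives $E_b(O_i)$ mass greater than $b/2$.

On each of the $k$ regions, the remaining summands change the values by less than $b/4$, outside a set of sites of mass less than $b/4$. Thus $\Lambda_n(x^0+\sum_i\pm x^i)\in\mathbb S_k(b/4)$ for some choice of signs. By the symmetry of $L$,
\[
\rho_{n,b/2}^{*(k-m+1)}\big(\Lambda_n\in\mathbb S_k(b/4)\big)\ge(b/2)^{k-m}\,\kappa_n(\mathbb S_m(\delta)).
\]
Now \eqref{eq:critS} with $j=k-m+1$ gives \eqref{eq:onejump}.
\end{proof}

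For $K=\{0\}$ we have $\kappa_h=m_*^q$, and every site has mass one. Integrating out $z$ gives
\begin{equation}\label{eq:R}
\kappa_n(\mathbb S_m(\delta))=2\delta^{-\alpha}R_m(n,\delta),\qquad0<\delta<1 .
\end{equation}
Theorem~\ref{thm:diss} follows from Proposition~\ref{prop:local}.\qed

\section{The conservative case}\label{sec:cons}

For a general conservative action, Theorem~\ref{thm:limit} is a criterion and does not identify the limit. We identify it for two classes. The first is that of \cite[Theorem 4.1]{FR}, without the assumption made there that the cocycle is trivial on the kernel of the action.

\begin{theorem}\label{thm:eff}
Suppose that $K_0=\{t:\phi_t=\mathrm{id}\}$ has rank $d-p$, where $1\le p<d$, and that a subgroup $F\subset\Z^d$ of rank $p$ acts dissipatively. Then, for any cocycle, $\bX$ has a representation \eqref{eq:periodic} with $K=2K_0$. If $n^{p/\alpha}/\gamma_n\to0$ and $k\ge1$, then
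\[
\Big(\frac{\gamma_n^\alpha}{n^p}\Big)^k\PP(\Lambda_n^q\in\cdot)\to\frac{\kappa_h^{*k}}{k!}\quad\text{off }\mathbb D_{k-1}
\]
if and only if \eqref{eq:onejump} holds. For $k=1$ there is no condition.
\end{theorem}

\begin{proof}
For $u\in K_0$, the cocycle identity gives $c_{2u}=c_u^2=1$. So $f_t$ depends only on the class of $t$ in $H=\Z^d/2K_0$.

Let $W$ be a set whose $F$-translates partition $S$. For $u\in H$, let $L^{(u)}$ be the image of $\nu_\alpha\otimes\mu|_W$ under $(z,v)\mapsto(zf_{t-u}(v))_t$. By \eqref{eq:ros} and the symmetry and homogeneity of $\nu_\alpha$, we have $L=\sum_{u\in F}L^{(u)}$. The group $F$ embeds in $H$ with some finite index $i$. Since $L$ is shift invariant, summing over cosets gives $iL=\sum_{u\in H}L^{(u)}$. This is \eqref{eq:periodic} with $h(v,u)=f_{-u}(v)$ and $\nu=i^{-1}\mu|_W$. The function $h$ lies in $L^\alpha$ because $L(|x_0|>1)<\infty$. Now apply Proposition~\ref{prop:local}.
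\end{proof}

The second class is the long memory renewal model, studied for instance in \cite{OS,SW}. Its action is conservative and has trivial kernel, so it lies outside the scope of \cite{FR}. Take $d=1$ and $q=0$. Let $T$ be a positive integer valued random variable with
\[
\PP(T=t)\sim c_0\beta t^{-1-\beta}\quad(t\to\infty),\qquad0<\beta<1 .
\]
Let $\mu$ be the shift invariant measure on nonempty sets $\mathcal R\subset\Z$ with $\mu(0\in\mathcal R)=1$, under which, given $0\in\mathcal R$, the gaps are independent copies of $T$. Put $f_t=\mathbf 1\{t\in\mathcal R\}$ and $a_n=n^{1-\beta}$, so that $r_n=n^\beta$.

Let $\Sigma$ be the stable subordinator whose L\'evy measure has tail $c_0x^{-\beta}$. Let $\ell_v$ be the occupation measure of $-1+v+\Sigma(\cdot)$, restricted to $[-1,1]$. Define
\[
\kappa=\int_0^2\int_{\R}\PP(\ell_v\otimes\delta_z\in\cdot)\,\nu_\alpha(dz)\,c_0v^{-\beta}dv .
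\]
Each cluster now spreads over a macroscopic time interval, so clusters are distinguished by their heights. Let $\mathbb V_j$ be the closed set of measures whose second marginal is carried by at most $j$ points. Put
\[
\omega_n=\begin{cases}n^\beta,&\beta<1/2,\\ \sqrt n/\log n,&\beta=1/2,\\ \sqrt n,&\beta>1/2.\end{cases}
\]

\begin{theorem}\label{thm:ren}
Let $n^{(1-\beta)/\alpha}/\gamma_n\to0$. The convergence
\[
\Big(\frac{\gamma_n^\alpha}{n^{1-\beta}}\Big)^k\PP(\Lambda_n^0\in\cdot)\to\frac{\kappa^{*k}}{k!}\quad\text{off }\mathbb V_{k-1}
\]
always holds for $k=1,2$. For $k\ge3$ it holds if and only if $\log\gamma_n=o(\omega_n)$.
\end{theorem}

The transition at $\beta=1/2$ comes from intersections of renewal sets, as does the one found for weak limits of extremes by Samorodnitsky and Wang \cite{SW}.

\subsection{Proof of Theorem~\ref{thm:ren}}

A single jump produces a single height. So \eqref{eq:crit} can fail only through an overlap of two renewal sets, on which their heights add. We first estimate the cost of such an overlap.

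Let $u_t=\mu(0,t\in\mathcal R)$. Under our assumption on $T$, the strong renewal theorem \cite[Theorem B]{Don} gives $u_t\sim ct^{\beta-1}$. Hence $\Gamma(s)=\sum_{0\le t\le s}u_t^2$ is regularly varying with index $\beta'=(2\beta-1)^+<\beta$. Put $s_n=n/\omega_n$. In all three cases,
\begin{equation}\label{eq:Gamma}
cn^\beta\le\omega_n\Gamma(s_n)\le Cn^\beta .
\end{equation}

\begin{lemma}\label{lem:inter}
Let $U_m\le\infty$ be the $m$-th positive common point of two independent renewal sets started at $0$, where $m=\lceil\delta n^\beta\rceil$.

\smallskip\noindent
(a) For each $\delta>0$ there is $c>0$ with $\PP(U_m\le2n)\le\e^{-c\omega_n}$ for large $n$.

\noindent
(b) There is $C$ such that, for each sufficiently small $\delta>0$, we have $\PP(U_m\le n)\ge\e^{-C\delta\omega_n}$ for large $n$.
\end{lemma}

\begin{proof}
The common points form a renewal process, possibly terminating, with renewal probabilities $u_t^2$. By the renewal equation and Karamata's theorem, for large $s$,
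\[
\E\e^{-U_1/s}=1-\Big(\sum_{t\ge0}u_t^2\e^{-t/s}\Big)^{-1}\le\e^{-c/\Gamma(s)} .
\]
Therefore $\PP(U_m\le2n)\le\exp(2n/s-cm/\Gamma(s))$. Take $s=As_n$. By \eqref{eq:Gamma}, the exponent is eventually at most $(2/A-c\delta A^{-\beta'})\omega_n$, with $c$ independent of $A$. Since $\beta'<1$, a large $A$ gives (a).

Decomposing at the last common point in $[0,s]$ gives
\[
1=\sum_{0\le t\le s}u_t^2\,\PP(U_1>s-t)\ge\Gamma(s)\PP(U_1>s).
\]
By Karamata's theorem it follows that $\E(U_1\wedge s)\le Cs/\Gamma(s)$. Note also that $\Gamma(s_n)$ is eventually bounded away from $1$. So the first $m$ gaps are all at most $s_n$ with probability at least $(1-1/\Gamma(s_n))^m\ge\e^{-C\delta\omega_n}$. Given this event, $U_m$ has mean at most $Cms_n/\Gamma(s_n)\le C\delta n$. Markov's inequality gives (b).
\end{proof}

\emph{The first order.} For $i\ge0$, the first point of $\mathcal R$ in $[-n,\infty)$ equals $-n+i$ on a set of $\mu$-measure $\PP(T>i)$. On this set the points from there on are $-n+i+S_j$, $j\ge0$, where $S_j$ is a random walk with steps distributed as $T$. Thus $\Lambda_n(z\mathbf 1_{\mathcal R})$ is the product of $\delta_z$ with the occupation measure in $[-1,1]$ of
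\[
s\mapsto-1+i/n+n^{-1}S_{\lfloor n^\beta s\rfloor}.
\]
The process $n^{-1}S_{\lfloor n^\beta\cdot\rfloor}$ converges weakly to $\Sigma$, which is strictly increasing and unbounded. So these occupation measures converge in law to $\ell_v$ when $i/n\to v$. Moreover, $a_n^{-1}\sum_{i\le2n}\PP(T>i)\delta_{i/n}$ converges weakly to $c_0v^{-\beta}dv$ on $[0,2]$. Since test functions vanish for small $|z|$, we obtain $\kappa_n\to\kappa$. Theorem~\ref{thm:limit}(a) gives the case $k=1$.

\emph{Sufficiency.} A single jump gives an element of $\mathbb V_1$, so the left side of \eqref{eq:crit} vanishes for $j=1$. This settles $k=2$.

Let $k\ge3$ and $a>0$. Decompose at the first common point in $B_n$, and use Lemma~\ref{lem:inter}(a) with $\delta=a/2$. This shows that the $a$-overlapping pairs have $\rho_{n,\eta}^{\otimes2}$-measure at most $Cn\e^{-c\omega_n}$. By \eqref{eq:overlap}, for $j<k$,
\[
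\rho_{n,\eta}^{*j}\big(\dd(\Lambda_n,\mathbb V_{k-1})>k^3a\big)\le Cn\e^{-c\omega_n}.
\]
If $\log\gamma_n=o(\omega_n)$, the right side is $o(\eps_n^k)$, and \eqref{eq:crit} holds.

\emph{Necessity.} Let $k\ge3$. Fix a small $\delta$ and put $m=\lceil\delta n^\beta\rceil$. We produce $k$ heights from $k-1$ jumps $z_i\mathbf 1_{\mathcal R_i}$.

Require that $\mathcal R_1$ and $\mathcal R_2$ contain $-n$, and that their $m$-th common point after $-n$, say $t_*$, is at most $0$. Require also that $\mathcal R_3,\dots,\mathcal R_{k-1}$ first enter $B_n$ at $t_*$. By Lemma~\ref{lem:inter}(b), these conditions have $\mu^{\otimes(k-1)}$-measure at least $\e^{-C\delta\omega_n}\PP(T>n)^{k-3}$.

After $t_*$, the $k-1$ sets are independent renewal sets. For small $\delta$ and large $n$, with probability at least $3/4$ they all have at least $2m$ points in $(t_*,t_*+n]$. The expected number of points in this interval shared by two of them is at most $k^2\Gamma(n)=o(n^\beta)$. So, with probability at least $1/2$, each set has $m$ points there that belong to no other set.

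Finally, take $z_i\in[3^i,3^i+1]$. Then $\Lambda_n(\sum_iz_i\mathbf 1_{\mathcal R_i})$ gives mass at least $\delta$ to each of the $k$ disjoint height intervals $[12,14]$ and $[3^i,3^i+1]$, $1\le i<k$. Its distance from $\mathbb V_{k-1}$ therefore exceeds some $\delta'>0$ that does not depend on $n$. Each of the jumps has $g_n\ge\delta$. Hence, for large $n$,
\[
\rho_{n,\delta/2}^{*(k-1)}\big(\dd(\Lambda_n,\mathbb V_{k-1})>\delta'\big)\ge n^{-C}\e^{-C\delta\omega_n},
\]
with $C$ independent of $\delta$. By \eqref{eq:crit}, the left side must be $o(\eps_n)$. This gives $\limsup\omega_n^{-1}\log(1/\eps_n)\le C\delta$. Letting $\delta\downarrow0$ yields $\log\gamma_n=o(\omega_n)$.\qed

\end{document}
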